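\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\del}{\mathsf{Del}}
\newcommand{\delsave}{\mathsf{DelSave}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\eps}{\varepsilon}

\title{Choosability Near the Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vizing and, independently, Erd\H{o}s, Rubin, and Taylor showed that $\Delta$-colourable graphs of maximum degree $\Delta$ are $\Delta$-choosable. For large $\Delta$, Choi, Kierstead, and Rabern proved the same for $\Delta-1$ colours. We determine asymptotically how far this continues. For fixed $\gamma>0$, large $\Delta$, and $q\ge\Delta-(1-\gamma)\sqrt\Delta$, every $q$-colourable graph of maximum degree at most $\Delta$ is $q$-choosable, whereas this fails whenever $2\le q\le\Delta-\sqrt\Delta$. In fact, these graphs have Alon--Tarsi number at most $q$, and it is enough that their subgraphs on at most $2\Delta$ vertices be $q$-colourable. This gives list, online, and algebraic analogues of a theorem of Molloy and Reed. The proof uses an extension of \emph{weak degeneracy} in which a deleted vertex may save a whole clique.
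\end{abstract}

\section{Introduction}\label{sec:intro}

The greedy algorithm colours every graph of maximum degree $\Delta$ with $\Delta+1$ colours, and a long line of work asks what can prevent a colouring with slightly fewer. Brooks' theorem~\cite{Brooks} is the first answer: for $\Delta\ge3$, the only obstacle to a $\Delta$-colouring is the complete graph $K_{\Delta+1}$. Borodin and Kostochka~\cite{BK} conjectured that for $\Delta\ge9$ the only obstacle to a $(\Delta-1)$-colouring is $K_\Delta$, and Reed~\cite{Reed99} proved this for large $\Delta$.

With fewer colours other obstacles appear (see Farzad, Molloy, and Reed~\cite{FMR}), but for a while they remain small. For large $\Delta$, Molloy and Reed~\cite{MR} found exactly those $q$ for which a graph that is not $q$-colourable must contain a small subgraph that is not $q$-colourable. The transition occurs at $q=\Delta-\sqrt\Delta+O(1)$.

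We study the same range for \emph{list colouring}. All our graphs are finite and simple, and $\chi(G)$ denotes the chromatic number of $G$.

\begin{definition}
A graph $G$ is \emph{$q$-choosable} if, whenever each vertex $v$ is given a list $L(v)$ of $q$ colours, $G$ has a proper colouring in which each vertex receives a colour from its list. The least such $q$ is denoted by $\chi_\ell(G)$.
\end{definition}

In general $\chi_\ell$ can be much larger than $\chi$. Nevertheless, Vizing~\cite{Vizing} and Erd\H{o}s, Rubin, and Taylor~\cite{ERT} extended Brooks' theorem to lists. Choi, Kierstead, and Rabern~\cite{CKR} did the same for Reed's theorem, and Dvo\v{r}\'ak, Kang, and Mik\v{s}an\'ik~\cite{DKM} recently extended it to correspondence colouring. Thus for large $\Delta$ and $q\ge\Delta-1$, every $q$-colourable graph of maximum degree $\Delta$ is $q$-choosable. For which other $q$ is this true? To our knowledge, the question was open already for $q=\Delta-2$. We answer it up to an error of $o(\sqrt\Delta)$.

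\begin{thm}\label{thm:list}
For every $\gamma>0$ there exists $\Delta_0$ such that if $\Delta\ge\Delta_0$ and $q\ge\Delta-(1-\gamma)\sqrt\Delta$ are integers, then every $q$-colourable graph of maximum degree at most $\Delta$ is $q$-choosable.
\end{thm}

The coefficient of $\sqrt\Delta$ is best possible. This follows from the degree-reducing gadget that Emden-Weinert, Hougardy, and Kreuter~\cite{EHK} used to prove hardness of colouring (see also~\cite{MR}).

\begin{prop}\label{prop:sharp}
If $2\le q\le\Delta+1-\sqrt\Delta$, then some $q$-colourable graph of maximum degree at most $\Delta$ is not $q$-choosable.
\end{prop}

We prove Theorem~\ref{thm:list} for a larger, algebraic parameter.

\begin{definition}
The \emph{graph polynomial} of $G$, defined up to sign, is $P_G=\prod_{uv\in E(G)}(x_u-x_v)$. The \emph{Alon--Tarsi number} $\AT(G)$ is the least $q$ such that some monomial with all exponents less than $q$ has a nonzero coefficient in $P_G$.
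\end{definition}

Write $\chi_P$ for the paint number, the online version of $\chi_\ell$. Theorems of Alon and Tarsi~\cite{AT} and Schauz~\cite{Schauz} give
\begin{equation}\label{eq:chain}
\chi(G)\le\chi_\ell(G)\le\chi_P(G)\le\AT(G).
\end{equation}
Our main theorem says that near the maximum degree these parameters agree and are determined by small subgraphs.

\begin{thm}\label{thm:main}
For every $\gamma>0$ there exists $\Delta_0$ such that for all integers $\Delta\ge\Delta_0$ and $q\ge\Delta-(1-\gamma)\sqrt\Delta$, and every graph $G$ of maximum degree at most $\Delta$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item every subgraph of $G$ with at most $2\Delta$ vertices is $q$-colourable,
\item $\chi(G)\le q$,
\item $\chi_\ell(G)\le q$,
\item $\chi_P(G)\le q$,
\item $\AT(G)\le q$.
\end{enumerate}
\end{thm}

The equivalence of (i) and (ii) is due to Molloy and Reed~\cite{MR}, though we do not use their theorem. One consequence of Theorem~\ref{thm:main} is that for fixed $\Delta$ and $q$ in this range, $q$-choosability can be tested in linear time by inspecting small connected subgraphs. The theorem may also be compared with results in which $\chi(G)$ is close to the number of vertices $v(G)$. Noel, Reed, and Wu~\cite{NRW} proved Ohba's conjecture that $\chi_\ell(G)=\chi(G)$ when $v(G)\le2\chi(G)+1$, and Sikora~\cite{Sikora} recently showed that $\AT(G)=\chi(G)$ when $v(G)-\chi(G)$ is at most about $2\sqrt{2\chi(G)}$. Theorem~\ref{thm:main} places no bound on $v(G)$.

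Our tool is the following extension of the \emph{weak degeneracy} of Bernshteyn and Lee~\cite{BL}.

\begin{definition}\label{def:ops}
Let $G$ be a graph and $f:V(G)\to\mathbb N=\{0,1,\dots\}$. Let $u\in V(G)$, and let $Z\subseteq N(u)$ be a possibly empty clique. The operation $\delsave(u,Z)$ removes $u$ from $G$ and lowers $f$ by one on $N(u)\setminus Z$. We say that $u$ \emph{saves} the vertices of $Z$, and write $\del(u)$ for $\delsave(u,\emptyset)$. The operation is \emph{legal} if $f(u)>f(w)$ for all $w\in Z$ and the new function is nonnegative. We call $G$ \emph{clique $f$-degenerate} if some sequence of legal operations removes all its vertices.
\end{definition}

Weak degeneracy is the case in which always $|Z|\le1$, and Zhou, Zhu, and Zhu~\cite{ZZZ} showed that it bounds the Alon--Tarsi number. We show that this remains true for all cliques $Z$. The reason is that a clique contributes a Vandermonde factor to $P_G$; cliques are exploited in a related way by H\"aggkvist and Janssen~\cite{HJ}.

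Weak degeneracy is also used in the work of Davies and Smith-Roberge~\cite{DS} on planar graphs. Where a list colouring proof would choose the colours of many vertices in a coordinated way, they use a schedule of deletions and saves for a nonconstant function, and they keep track of the vertices whose values are depleted. Our treatment of near-cliques is similar in these respects. Here the coordinated choice to be imitated is that of giving one colour to an independent set, and the depleted vertices are repeatedly restored by saving a clique. We borrow the division into dense and sparse parts from Reed~\cite{Reed98}, and the plan of concentrating the saves on a small random set that is removed last from~\cite{BL}.

We do \emph{not} obtain a theorem about correspondence colouring, because our justification for saving a clique is algebraic. Nor do we reach the exact threshold, as Molloy and Reed do for ordinary colouring. We expect Proposition~\ref{prop:sharp} to be within one colour of the truth.

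\begin{conj}
If $\Delta$ is sufficiently large and $q\ge\Delta+2-\sqrt\Delta$, then every $q$-colourable graph of maximum degree at most $\Delta$ is $q$-choosable.
\end{conj}

\section{Preliminaries}\label{sec:prelim}

We write $N[v]=N(v)\cup\{v\}$. The \emph{non-neighbours} of $v$ are the vertices outside $N[v]$, and the \emph{antidegree} of $v$ is their number.

During a sequence of operations, the \emph{value} of a vertex is its current function value. Values never increase. Hence a sequence that removes every vertex is legal exactly when each vertex, at the time of its removal, has a value that is nonnegative and larger than that of every vertex it saves. The \emph{credit} of a vertex is its number of remaining neighbours plus the number of times it has been saved.

\begin{obs}\label{obs:credit}
If initially $f(v)\ge\deg(v)-k$, then the value of $v$ is nonnegative whenever its credit is at least $k$.
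\end{obs}

The monotonicity argument of~\cite{BL} extends directly.

\begin{lemma}\label{lem:monotone}
If $G$ is clique $f$-degenerate and $f'\ge f$, then $G$ is clique $f'$-degenerate.
\end{lemma}
\begin{proof}
Let $\delsave(u,Z)$ be the first operation for $f$. For $f'$, save only those $w\in Z$ with $f'(w)<f'(u)$. Any other $w\in Z$ has $f'(w)-1\ge f(u)-1\ge f(w)$. So the inequality between the functions persists, and we apply induction.
\end{proof}

\begin{lemma}\label{lem:AT}
If $G$ is clique $f$-degenerate, then $P_G$ has a monomial with nonzero coefficient in which each $x_v$ has exponent at most $f(v)$.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the ideal generated by the powers $x_v^{f(v)+1}$. We show $P_G\notin\mathcal I$ by induction, the empty graph being trivial. Let $\delsave(u,Z)$ be the first operation, and put $n=f(u)$ and $Y=N(u)\setminus Z$. Divide $x_u^n$ by the monic polynomial $\prod_{w\in Z}(x_u-x_w)$. By Lagrange interpolation,
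\[
x_u^n=h\prod_{w\in Z}(x_u-x_w)+\sum_{w\in Z}x_w^n\prod_{z\in Z\setminus\{w\}}\frac{x_u-x_z}{x_w-x_z}
\]
for some polynomial $h$. As $Z$ is a clique, multiplication by $P_{G-u}$ clears the denominators. As $n>f(w)$, we have $x_w^n\in\mathcal I$ for each $w\in Z$. Therefore
\[
x_u^n\,P_{G-u}\prod_{y\in Y}(x_u-x_y)\equiv\pm hP_G\pmod{\mathcal I}.
\]
The terms on the left of degree exactly $n$ in $x_u$ sum to $\pm x_u^nP_{G-u}\prod_{y\in Y}x_y$. By induction they include a monomial outside $\mathcal I$. Since $\mathcal I$ is generated by monomials, the left side is not in $\mathcal I$, and so neither is $P_G$.
\end{proof}

We use the Chernoff and Hoeffding inequalities~\cite{AS,Hoeffding} in the following forms. If $X$ is a sum of independent variables in $[0,b]$, $\mathbb EX\le\mu$, and $0<s\le\mu$, then $\Pr(|X-\mathbb EX|\ge s)\le2e^{-s^2/(3b\mu)}$. If $X$ is a sum of $n$ independent variables in $[-1,1]$, then $\Pr(|X-\mathbb EX|\ge s)\le2e^{-s^2/(2n)}$.

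Asymptotic notation refers to $\Delta\to\infty$, and an event is \emph{very likely} if it fails with probability $\Delta^{-\omega(1)}$. Whenever we assert that an event is very likely, this follows from one of these two inequalities. The next statement is immediate from the symmetric Lov\'asz Local Lemma~\cite{AS}, as the dependency degree is polynomial in $\Delta$.

\begin{lemma}\label{lem:LLL}
Attach independent random variables to the vertices of a graph of maximum degree at most $\Delta$. For each vertex, take at most $\Delta^3$ very likely events determined by the variables within distance three of it. If $\Delta$ is large, then with positive probability all these events hold.
\end{lemma}

Most of the paper is devoted to the following statement.

\begin{thm}\label{thm:technical}
Let $0<\gamma<1$, let $\Delta$ be sufficiently large in terms of $\gamma$, and let $1\le k\le(1-\gamma)\sqrt\Delta$ be an integer. Let $G$ have maximum degree at most $\Delta$. If every subgraph of $G$ with at most $2\Delta$ vertices is $(\Delta+1-k)$-colourable, then $G$ is clique $(\Delta-k)$-degenerate.
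\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:list} and~\ref{thm:main}]
By~\eqref{eq:chain}, it suffices to show that (i) implies (v). By Lemma~\ref{lem:AT}, it suffices to show that $G$ is clique $(q-1)$-degenerate. If $q>\Delta$, any sequence of $\del$ operations does this. Otherwise, apply Theorem~\ref{thm:technical} with $k=\Delta+1-q$ and with $\min\{\gamma,1\}/2$ in place of $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $k=\Delta+1-q$, so that $k(k+1)\ge\Delta+1$. Start with $K_{q,q^q}$ and lists of size $q$ from which it cannot be coloured~\cite{ERT}. While there is a vertex $v$ of degree $d>\Delta$, replace it by a copy of $K_{q-1}$ completely joined to an independent set $I$ of size $k+1$. Share the edges at $v$ as evenly as possible among $I$, and give every new vertex the list of $v$.

The graph remains $q$-colourable. It remains uncolourable from its lists, since $I$ would have to be monochromatic. The vertices of the new clique have degree $\Delta$. Those of $I$ have degree at most $q-1+\lceil d/(k+1)\rceil$. This is less than $d$, because $d-\lceil d/(k+1)\rceil$ is nondecreasing in $d$ and is at least $q$ when $d=\Delta+1$. Other degrees are unchanged, so the process terminates.
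\end{proof}

\section{Structure of a minimum counterexample to Theorem~\ref{thm:technical}}\label{sec:structure}

Given $\gamma$, choose $\eps>0$ sufficiently small in terms of $\gamma$, then $\eta>0$ sufficiently small in terms of $\eps$, and then $\Delta$ sufficiently large. Put
\[
q=\Delta+1-k\qquad\text{and}\qquad R=\Delta^{0.8}.
\]
From now on, $G$ is a counterexample to Theorem~\ref{thm:technical} for these $\Delta$ and $k$ with as few vertices as possible. Call a nonempty graph $H$ \emph{reducible} if it is clique $(\deg_H-k)$-degenerate.

\begin{lemma}\label{lem:minimal}
$G$ has minimum degree at least $q$ and has no reducible induced subgraph.
\end{lemma}
\begin{proof}
Let $H$ be a single vertex of degree less than $q$, or a reducible induced subgraph. By minimality we can first remove $G-V(H)$. This leaves each $v\in V(H)$ with value $\Delta-k-\deg_G(v)+\deg_H(v)$. In the first case this is nonnegative. In the second it is at least $\deg_H(v)-k$, and Lemma~\ref{lem:monotone} applies. Either way we can remove $H$, a contradiction.
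\end{proof}

\subsection{Near-cliques with many non-edges}

We show that every large near-clique in $G$ is almost covered by a clique. In this subsection, all sequences of operations on a graph $H$ start from the function $\deg_H-k$. The \emph{height} of a vertex is the number of times it has been saved minus its number of remaining non-neighbours. Heights never decrease. When $n$ vertices remain, each value equals the height plus $n-1-k$, so we may compare heights in place of values.

We treat small and large antidegrees separately, the dividing point being
\[
a=\sqrt\Delta\,(\log\Delta)^{1/3}.
\]

\begin{lemma}\label{lem:smallanti}
If $H$ has all antidegrees at most $a$ and has at least $\eta\Delta/2$ pairwise disjoint non-edges, then $H$ is reducible.
\end{lemma}
\begin{proof}
Let $\beta=\lfloor\eta\Delta/(4a+4)\rfloor$. Every set of at least $\eta\Delta/4$ vertices contains a clique of size $\beta$. We can therefore choose at least $\eta\Delta/4$ disjoint non-edges $x_1y_1,x_2y_2,\dots$ so that the sequence $y_1,y_2,\dots$ splits into consecutive \emph{blocks}, each a clique of size $\beta$.

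We work in rounds. Suppose that the first $N\ge\beta$ pairs remain and that $y_1,\dots,y_N$ have height at least $h$. For $i=1,\dots,\lceil N/\beta\rceil$, do the following. Remove $x_{N+1-i}$ by $\del$, so that $y_{N+1-i}$ has height at least $h+1$. Then remove $y_{N+1-i}$, saving its neighbours of height $h$ in the $i$th block. Its non-neighbours also gain height, so all remaining vertices of that block now have height at least $h+1$.

Thus a round raises $h$ by one and keeps at least $(1-2/\beta)N$ pairs. We start with $h=-\lfloor a\rfloor$, and reach $h=k$ within $2a$ rounds. Since $a/\beta=O((\log\Delta)^{2/3})$, we have throughout
\[
N\ge\tfrac14\eta\Delta\,(1-2/\beta)^{2a}=\Delta^{1-o(1)}.
\]
Finish by $\del$ operations, taking the surviving $y_1,\dots,y_N$ last. These have height at least $k$, and hence nonnegative value. Every other vertex is removed with credit at least $N-a\ge k$.
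\end{proof}

When antidegrees are large, we look for an induced subgraph in which they are very uneven.

\begin{lemma}\label{lem:largeanti}
Let $j\ge1$ be an integer with $m:=2^{j-1}a\le R$. Suppose that $\Delta/3\le v(H)\le\Delta+1$, that all antidegrees in $H$ are at most $2m$, and that at least $\eta\Delta/(4j^2)$ of them exceed $m$. Then $H$ has a reducible induced subgraph.
\end{lemma}
\begin{proof}
Write $A(v)$ for the set of non-neighbours of $v$ in $H$. Let $P$ consist of $\lceil\eta\Delta/(4j^2)\rceil$ vertices of largest antidegree, and let $P'=V(H)\setminus P$, so that $|P'|\ge\Delta/4$. Put
\[
p=50\sqrt\Delta/|P|,\qquad\mu=2mp,\qquad M=m/\sqrt\mu.
\]
As $j=O(\log\Delta)$, we have $1\le\mu\le\Delta^{0.3+o(1)}$. Also $M^2\ge\eta\,2^{j-1}a\sqrt\Delta/(400j^2)$. Hence
\begin{equation}\label{eq:M}
\sqrt\Delta=o(M)\qquad\text{and}\qquad m\Delta^{-0.18}=o(M).
\end{equation}

Independently for each $z\in P$, let $\sigma(z)$ be $1$ or $-1$ with probability $p/2$ each, and $0$ otherwise. Let $\varphi(s)=\max\{-1,\min\{1,s/(3\sqrt\mu)\}\}$, and define
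\[
\pi(x)=\frac12+\frac14\,\varphi\Bigl(\sum_{z\in A(x)\cap P}\sigma(z)\Bigr),\qquad e(v)=\sum_{x\in A(v)}\pi(x).
\]
Call $(w,v)\in P\times P'$ \emph{good} if $\sigma(w)=1$ and $e(w)-e(v)\ge M/48$.

Fix $w\in P$. Since $\sum_v|A(w)\cap A(v)|\le2m|A(w)|$, all but at most $4m$ vertices $v\in P'$ satisfy $|A(w)\setminus A(v)|\ge m/2$. Fix such a $v$ and condition on $\sigma(w)=1$. Negating all the other signs preserves the distribution; let $\pi'$ and $e'$ be the resulting functions. If $x\notin A(w)$, then $\pi(x)+\pi'(x)=1$. If $x\in A(w)$ and $s_x$ is the sum of the signs on $(A(x)\cap P)\setminus\{w\}$, then
\[
\pi(x)+\pi'(x)-1=\tfrac14\bigl(\varphi(s_x+1)-\varphi(s_x-1)\bigr)\ge0,
\]
and this equals $1/(6\sqrt\mu)$ when $|s_x|\le2\sqrt\mu$. By Chebyshev's inequality, the last condition fails with probability at most $1/4$. So with probability at least $1/2$ it holds for at least half of $A(w)\setminus A(v)$. As $|A(w)|\ge|A(v)|$, we then have
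\[
\bigl(e(w)-e(v)\bigr)+\bigl(e'(w)-e'(v)\bigr)\ge M/24.
\]
By symmetry, $(w,v)$ is good with conditional probability at least $1/4$.

The expected number of good pairs is thus at least $(25/4-o(1))\sqrt\Delta\,|P'|$. Very likely, the set $W_0=\sigma^{-1}(1)$ has size at most $26\sqrt\Delta$ and contains at most $\Delta^{0.31}$ non-neighbours of each vertex. Fix $\sigma$ with these properties and with at least $6\sqrt\Delta\,|P'|$ good pairs.

Let $U_0$ consist of $\lceil|P'|/10\rceil$ vertices of $P'$ on which $e$ is smallest, and let $b$ be the maximum of $e$ on $U_0$. The vertices $w\in W_0$ with $e(w)<b+M/48$ lie in at most $2.6\sqrt\Delta\,|P'|$ good pairs altogether. Hence there is a set $W\subseteq W_0$ of $2k$ vertices on which $e\ge b+M/48$. Partition $W$ greedily into at most $2\Delta^{0.31}$ cliques.

Now put each vertex $x$ in a set $Y$ with probability $\pi(x)$. Also assign each vertex of $U_0$ to at most one of the cliques, each clique having probability $\Delta^{-0.49}$, and let $U$ be the set of assigned vertices. Make these choices independently. The following statements are very likely, so we may assume that they all hold:
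\begin{itemize}[itemsep=0pt]
\item $\bigl||A(v)\cap Y|-e(v)\bigr|\le\sqrt\Delta$ and $|A(v)\cap U|\le8m\Delta^{-0.18}$ for every $v$,
\item each $w\in W$ has at least $k$ neighbours assigned to its clique, and
\item $|Y\setminus U|\ge\Delta/20$.
\end{itemize}

We show that $H[Y\cup U\cup W]$ is reducible. First remove the vertices of $U$, each saving those neighbours in its clique that have been saved fewer than $k$ times. By~\eqref{eq:M}, throughout this stage the vertices of $U$ have height at least $-b-o(M)$, while those of $W$ have height at most $-b-M/48+o(M)$. So these saves are permitted, and every vertex of $W$ is saved $k$ times. At most $4m$ remaining vertices outside $W$ have fewer than $k$ neighbours in $W$; remove them next. Every vertex removed so far had at least $\Delta/20-6m-1\ge k$ remaining neighbours. Finally, remove the other vertices outside $W$, and then $W$. Each has credit at least $k$.
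\end{proof}

\begin{cor}\label{cor:clique}
Let $T\subseteq V(G)$ with $\Delta/2\le|T|\le\Delta+1$. If all antidegrees in $G[T]$ are at most $R$, then $T$ contains a clique of size at least $|T|-2\eta\Delta$.
\end{cor}
\begin{proof}
Suppose not. Then $G[T]$ has at least $\eta\Delta$ disjoint non-edges. For $j=\lceil\log_2(R/a)\rceil,\dots,1$ in turn, the current graph has antidegrees at most $2^ja$, and we discard its vertices of antidegree greater than $2^{j-1}a$. By Lemmas~\ref{lem:minimal} and~\ref{lem:largeanti}, step $j$ discards fewer than $\eta\Delta/(4j^2)$ vertices. So fewer than $\eta\Delta/2$ vertices are ever discarded. The final graph is reducible by Lemma~\ref{lem:smallanti}, contradicting Lemma~\ref{lem:minimal}.
\end{proof}

\subsection{Clusters and batches}

\begin{definition}
Let $\rho(u,v)$ be the size of the symmetric difference of $N[u]$ and $N[v]$, and let $T(v)=\{u\in N[v]:\rho(u,v)\le R\}$. A vertex $v$ is \emph{dense} if $|T(v)|\ge(1-\eta)\Delta$, and \emph{sparse} otherwise.
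\end{definition}

Note that $\rho$ satisfies the triangle inequality, and that $u\in T(v)$ if and only if $v\in T(u)$.

\begin{lemma}\label{lem:clusters}
There are disjoint subsets of $V(G)$, called \emph{clusters}, that together contain all dense vertices, such that each cluster $D$ satisfies the following.
\begin{enumerate}[label=\textup{(C\arabic*)},itemsep=0pt]
\item\label{c:size} $|D|\le2\Delta$, and each vertex of $D$ has at most $21\eps\Delta$ non-neighbours in $D$ and at most $21\eps\Delta$ neighbours outside $D$.
\item\label{c:clique} $D$ contains a clique of size at least $(1-3\eta)\Delta$. Each vertex of this clique has at most $\Delta^{0.81}$ neighbours outside $D$, and each vertex outside $D$ has at most $(1-20\eps)\Delta$ neighbours in it.
\end{enumerate}
\end{lemma}
\begin{proof}
For dense $v$, let $D(v)=\{u:|N[u]\cap T(v)|\ge(1-20\eps)\Delta\}$. This set contains $T(v)$. The clusters are a maximal family of pairwise disjoint sets of this form. If $v'$ is dense, then $D(v')$ meets some cluster $D(v)$. The closed neighbourhood of a common vertex contains most of both $T(v)$ and $T(v')$, so these sets intersect. Thus $\rho(v,v')\le2R$, which gives $v'\in D(v)$.

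Let $D=D(v)$ and $T=T(v)$. At most $R|T|$ edges join $T$ to vertices outside $N[v]$, so $|D\setminus N[v]|\le2R$. This gives~\ref{c:size}. Similarly, each vertex of $N[v]\setminus D$ has at least $19\eps\Delta$ non-neighbours in $T$, so $|N[v]\setminus D|\le R/\eps$. Hence each vertex of $T$ has at most $R+R/\eps$ neighbours outside $D$. Now~\ref{c:clique} follows by applying Corollary~\ref{cor:clique} to $T$.
\end{proof}

The colouring hypothesis of Theorem~\ref{thm:technical} enters only through the next lemma. Put $J=\lfloor(1-\gamma/2)\sqrt\Delta\rfloor$, and note that $J-k\ge\gamma\sqrt\Delta/3$.

\begin{lemma}\label{lem:batches}
Each cluster $D$ contains a possibly empty family of disjoint independent sets of size at least two, called \emph{batches}, with the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)},itemsep=0pt]
\item\label{b:gain} The sum $j_D$ of $|I|-1$ over all batches $I$ is at most $J$. Moreover, $j_D=J$ or $|D|-j_D\le q$.
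\item\label{b:out} For each batch, at most $(1-\gamma/2)\Delta$ vertices outside $D$ have a neighbour in it.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|D|\le q$, take no batches. Otherwise, since $G[D]$ is $q$-colourable, we can partition $D$ into exactly $q$ nonempty independent sets. Do this so as to maximize the number $r$ of parts of size at least two. If $|D|-q\le J$, these $r$ parts are the batches. If not, take subsets of size at least two from $\min\{r,J\}$ of them, one from each, so that $j_D=J$. This gives~\ref{b:gain}.

For a batch of size two, \ref{b:out} follows from~\ref{c:size}. Suppose that a batch $I$ has size at least three. Then all $r$ parts were used, so $|I|+r\le J+2$. Each $b\in I$ is adjacent to all $q-r$ singleton parts, as otherwise moving $b$ to such a part would increase $r$. So $b$ has at most $\Delta-(q-r)=k+r-1$ neighbours outside $D$. Finally,
\[
|I|(k+r-1)\le\Bigl(\frac{J+k+1}2\Bigr)^2\le J^2\le(1-\gamma/2)\Delta.\qedhere
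\]
\end{proof}

Let $B_D$ be the union of the batches in $D$, so that $|B_D|\le2J$. Let $Q_D$ be the clique from~\ref{c:clique} with the vertices of $B_D$ omitted. Then $|Q_D|\ge(1-4\eta)\Delta$, and each vertex outside $D$ has at least $19\eps\Delta$ non-neighbours in $Q_D$.

\section{Handling the sparse vertices}\label{sec:sparse}

In this section we find an order and a system of saves for a set of sparse vertices with few outside neighbours. Each save has a wide margin, so it will survive the operations that we later insert in the clusters.

\begin{lemma}\label{lem:sparse}
Let $U$ be a set of sparse vertices, each with at least $\Delta-5\sqrt\Delta$ neighbours in $U$. Then there are a linear order on $U$ and, for each $u\in U$, a clique $Z_u\subseteq U$ of later neighbours of $u$, such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item\label{s:margin} If $w\in Z_u$, then among the vertices preceding $u$, the vertex $w$ has at least $6\sqrt\Delta$ more neighbours than $u$ does.
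\item\label{s:credit} For each $w\in U$, the number of later neighbours of $w$ plus $|\{u:w\in Z_u\}|$ is at least $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We make three rounds of independent random choices, fixing the outcome of each by Lemma~\ref{lem:LLL} before starting the next.

\medskip
\textbf{Step 1: the last vertices.} Let $\lambda=(1-\gamma/2)\sqrt\Delta$. Give each $x\in U$ a uniform label $\ell(x)\in[0,\Delta]$. Let $W=\{x:\ell(x)<\lambda\}$ and $X=U\setminus W$, and put $d(w)=\lambda-\ell(w)$ for $w\in W$. We may assume that the labels are distinct and that for all $y\in U$:
\begin{enumerate}[label=\textup{(W\arabic*)},itemsep=0pt]
\item\label{w:count} for each integer $0\le i\le\lambda+1$, the number of neighbours of $y$ with label less than $i$ is within $\Delta^{0.3}$ of $i$,
\item\label{w:demand} $\sum_{w\in N(y)\cap W}2d(w)/\Delta\le1-\gamma/2$, and
\item\label{w:anti} each vertex of $T(y)$ has at most $2\Delta^{0.3}$ non-neighbours in $W\cap T(y)$.
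\end{enumerate}
These are very likely, since the relevant expectations are $i+O(1)$, at most $\lambda^2/\Delta=(1-\gamma/2)^2$, and at most $R\lambda/\Delta\le\Delta^{0.3}$, respectively.

We place $W$ after $X$, in decreasing order of label. By~\ref{w:count}, each vertex of $U$ has between $k$ and $\sqrt\Delta$ neighbours in $W$. So~\ref{s:credit} holds on $X$, and each vertex of $U$ has at least $\Delta-6\sqrt\Delta$ neighbours in $X$. A vertex $w\in W$ has at least $\lambda-d(w)-2\Delta^{0.3}$ later neighbours. As $k\le\lambda-\gamma\sqrt\Delta/2$, it satisfies~\ref{s:credit} provided that
\begin{equation}\label{eq:need}
|\{u:w\in Z_u\}|\ge d(w)-\gamma\sqrt\Delta/3.
\end{equation}

\medskip
\textbf{Step 2: a bias.} Let $r=\lceil\log^2\Delta\rceil$. For $z\in W$ and $1\le i\le r$, choose $\sigma_i(z)$ uniformly from $[-1,1]$. For $x\in X$ and $y\in U$, put
\[
g_i(x)=\sum_{z\in N(x)\cap W}\sigma_i(z),\qquad\Phi_i(y)=\sum_{x\in N(y)\cap X}g_i(x).
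\]
For $w\in W$, let $F(w)=(N(w)\cap X)\setminus T(w)$. As $w$ is sparse, $|F(w)|\ge\eta\Delta/2$. Say that $(u,i)$ is \emph{good for $w$} if $u\in F(w)$ and $\Phi_i(w)-\Phi_i(u)\ge\Delta^{0.79}$.

Let $u\in F(w)$. The difference $\Phi_i(w)-\Phi_i(u)$ is a linear form in the variables $\sigma_i(z)$, so its distribution is symmetric about zero. The coefficient of $\sigma_i(w)$ is $|(N(w)\cap X)\setminus N(u)|$. This is at least $R/3$, because $\rho(u,w)>R$ and degrees in $G$ differ by at most $\sqrt\Delta$. So the distribution has density at most $3/(2R)$, and $(u,i)$ is good for $w$ with probability $1/2-o(1)$. Different indices $i$ are independent. By Hoeffding's inequality, we may therefore assume that
\begin{itemize}[itemsep=0pt]
\item for each $w\in W$, at least $(1/2-\eps)r|F(w)|$ pairs are good for $w$, and
\item $|g_i(x)|\le\Delta^{0.26}$ for all $i$ and $x$.
\end{itemize}

\medskip
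\textbf{Step 3: the order and the saves.} Divide $[0,1)$ into $r$ equal intervals. Give each $x\in X$ a uniform time $\tau(x)\in[0,1)$, and let $i(x)$ be the index of its interval. Order $X$ by increasing value of
\[
\tau'(x)=\tau(x)-\Delta^{-0.27}g_{i(x)}(x).
\]
Note that $|\tau'(x)-\tau(x)|\le\Delta^{-0.01}$. Call $x$ \emph{central} if $\tau(x)$ is at distance at least $2\Delta^{-0.01}$ from both ends of its interval.

Independently of the times, each $u\in X$ chooses a random clique $Z'_u$. For each $w\in N(u)\cap W$, it chooses $\{w\}$ with probability $2d(w)/\Delta$. By~\ref{w:demand}, this leaves probability at least $\gamma/2$. In that event, $u$ picks a uniform $y\in N(u)\cap U$, and then a uniform part of a fixed partition of $N(u)\cap W\cap T(y)$ into at most $3\Delta^{0.3}$ possibly empty cliques. Such a partition exists by~\ref{w:anti}. For central $u\in X$, let
\[
Z_u=\{w\in Z'_u:(u,i(u))\text{ is good for }w\}.
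\]
For all other $u\in U$, let $Z_u=\emptyset$.

We first check~\ref{s:margin}. Condition on a value of $\tau(u)$ for which $u$ is central and $(u,i(u))$ is good for $w$. Every vertex with time in an earlier interval precedes $u$, and no vertex with time in a later interval does. So the other vertices $x\in X$ precede $u$ independently, with probabilities $\tau'(u)+\Delta^{-0.27}g_{i(u)}(x)$. The difference in~\ref{s:margin} therefore has expectation at least
\[
\Delta^{-0.27}\bigl(\Phi_{i(u)}(w)-\Phi_{i(u)}(u)\bigr)-6\sqrt\Delta-1\ge\Delta^{0.52}-7\sqrt\Delta.
\]
It is a sum of at most $2\Delta$ independent terms in $[-1,1]$, so it is very likely at least $6\sqrt\Delta$.

Next we check~\eqref{eq:need}. Its left side is a sum of independent indicators. If $|T(w)|<\eps\Delta$, then $|F(w)|\ge(1-2\eps)\Delta$, and the expectation is at least
\[
(1-o(1))\Bigl(\frac12-\eps\Bigr)|F(w)|\cdot\frac{2d(w)}\Delta\ge d(w)-5\eps\sqrt\Delta.
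\]
Suppose instead that $|T(w)|\ge\eps\Delta$. Each vertex of $T(w)$ has at most $R$ non-neighbours in $N(w)$. So all but at most $2R$ vertices $u\in F(w)$ satisfy $|N[u]\cap T(w)|\ge|T(w)|/2$. Such a $u$ has at least $\eps\Delta/3$ neighbours $y\in U$ with $w\in T(y)$, whence $\Pr(w\in Z'_u)=\Omega(\Delta^{-0.3})$. The expectation is then $\Omega(\Delta^{0.7})$. In both cases~\eqref{eq:need} is very likely, and Lemma~\ref{lem:LLL} completes the proof.
\end{proof}

\section{Handling the clusters}\label{sec:clusters}

We now construct a legal sequence that removes all of $G$, starting from the constant function $\Delta-k$. The difficulty is that a cluster may need all $q$ colours, so its clique must be compensated for the loss of outside neighbours.

Each cluster $D$ starts out \emph{active}, with \emph{level} $t_D=\Delta-k$. A remaining vertex of an active cluster $D$ is \emph{high} if its value is at least $t_D$, and \emph{low} otherwise. The \emph{deficit} of a low vertex is $t_D$ minus its value; high vertices have deficit zero. We say that $D$ is \emph{stable} if $Q_D$ contains at most $\eps\Delta$ low vertices.

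While $D$ is active, its vertices will be removed only in the following three ways. After each of them we lower $t_D$ by one.
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item\label{o:reset} A \emph{reset}, used only when $D$ is not stable. Remove a high vertex of $Q_D$, saving all low vertices of $Q_D$.
\item\label{o:top} A \emph{top-up}, used at most $kJ$ times. Remove a high vertex of $Q_D$, saving one low neighbour in $B_D$.
\item\label{o:batch} A \emph{batch removal}. Remove one vertex of a batch by $\del$. Then remove some high vertices of the same batch, each saving its neighbours in $Q_D$ of current value less than $t_D$.
\end{enumerate}
In each case a vertex of value at least $t_D$ saves a clique of vertices of value less than $t_D$; for~\ref{o:batch} this uses that a batch is independent. We say that a vertex of $Q_D$ is \emph{hit} when one of its neighbours outside $D$ is removed.

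\begin{lemma}\label{lem:budget}
Each cluster $D$ is reset at most $\Delta^{0.82}$ times. While $D$ is active, at least $\gamma\Delta/2$ vertices of $Q_D$ remain, and at least $(1-5\eta)\Delta$ remain if $D$ has had no top-up. Every vertex removed by \ref{o:reset}--\ref{o:batch} has credit at least $k$.
\end{lemma}
\begin{proof}
None of \ref{o:reset}--\ref{o:batch}, applied to $D$, increases a deficit in $Q_D$. So deficits rise only through hits, of which $Q_D$ receives at most $2\Delta^{1.81}$ by~\ref{c:clique}. A reset lowers every positive deficit in $Q_D$ by one, and hence lowers their sum by more than $\eps\Delta$. This bounds the number of resets. The bounds on $Q_D$ follow since $kJ\le(1-\gamma)\Delta$. The last assertion then follows from~\ref{c:size}.
\end{proof}

A reset in one cluster can destabilize others. The next lemma shows that the resulting cascade can be controlled.

\begin{lemma}\label{lem:stabilize}
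Suppose that for each active cluster $D$ we are given a \emph{pool} of at least $3\eps\Delta$ high vertices of $Q_D$. Then all active clusters can be made stable by resets that remove only pool vertices.
\end{lemma}
\begin{proof}
We proceed in steps. Suppose that at the start of a step each pool still has at least $\eps\Delta$ high vertices. Mark each high pool vertex independently with probability $\Delta^{-0.95}$. For an active $D$, consider the number of edges between $Q_D$ and marked vertices outside $D$. By~\ref{c:clique}, its expectation is at most $2\Delta^{0.86}$, and each marked vertex contributes at most $\Delta^{0.81}$. So very likely it is at most $\Delta^{0.9}$. Given this, very likely some marked vertex $u_D\in Q_D$ has no marked neighbour outside $D$. By Lemma~\ref{lem:LLL}, we can arrange both for every active $D$.

The step consists of resetting, by means of $u_D$, each active $D$ that was unstable at its start. The vertices $u_D$ are pairwise nonadjacent, so each is still high when it is used. Each active $Q_D$ receives at most $\Delta^{0.9}$ hits in the step. By Lemma~\ref{lem:budget} there can be only finitely many steps with a reset, so it remains to check that the supposition persists.

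Suppose that steps $1,\dots,n-1$ have been performed, and fix an active $D$. Let $n_0\le n$ be the last index such that $D$ was stable at the start of step $n_0$, or let $n_0=1$ if there is none. At the start of step $n_0$, at most $\eps\Delta$ vertices of the pool of $D$ were low. Consider a vertex of this pool that was high then but is low at the start of step $n$. Let $n-i$ be the last step at whose start it was high. Its deficit was lowered by a reset in each of the steps $n-i+1,\dots,n-1$. So it was hit at least $i$ times during the last $i$ steps, and $i\le\Delta^{0.82}+1$.

For each power of two $p$, the last $2p$ steps produce at most $2p\Delta^{0.9}$ hits in $Q_D$. Hence at most $2\Delta^{0.9}$ of the vertices under consideration have $p\le i<2p$, and there are $O(\Delta^{0.9}\log\Delta)$ of them in all. The pool therefore still has at least $2\eps\Delta-o(\Delta)\ge\eps\Delta$ high vertices.
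\end{proof}

To \emph{stabilize} is to apply Lemma~\ref{lem:stabilize}. We first deal with the vertices outside the clusters.

\begin{claim}\label{claim:outside}
We can legally remove all vertices outside the clusters, operating in the clusters only by resets, so that every cluster is stable at the end.
\end{claim}
\begin{proof}
Start with the union of the clusters, and repeatedly add a vertex that has at least $4\sqrt\Delta$ neighbours in the current set. Call these neighbours its \emph{supporters}. Let $U$ be the set of vertices left out when the process stops. Each vertex of $U$ is sparse and has fewer than $4\sqrt\Delta$ neighbours outside $U$. By Lemma~\ref{lem:minimal}, we may apply Lemma~\ref{lem:sparse} to $U$.

Put each vertex of $\bigcup_DQ_D$ in a set $S$ independently with probability $1/2$. By Lemma~\ref{lem:LLL}, we can choose $S$ so that each added vertex has at least $k$ supporters outside $S$, and, for each cluster $D$, each vertex outside $D$ has at least $5\eps\Delta$ non-neighbours in $S\cap Q_D$. (For the second property, all vertices with no neighbour in $Q_D$ give the same event.)

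Remove $U$ in the order given by Lemma~\ref{lem:sparse}, each $u$ saving the vertices of $Z_u$ that have been saved fewer than $k$ times. Then remove the added vertices by $\del$, in the reverse of the order in which they were added. After each removal, stabilize with the high vertices of $S\cap Q_D$ as the pool of $D$. As $D$ was stable before the removal, this pool has size at least $5\eps\Delta-\eps\Delta-\Delta^{0.82}\ge3\eps\Delta$.

A vertex $u\in U$ loses less than $4\sqrt\Delta$ through resets, and a vertex that it saves has gained less than $k\le\sqrt\Delta$ through earlier saves. So the saves are permitted by Lemma~\ref{lem:sparse}\ref{s:margin}. Vertices of $U$ are removed with credit at least $k$ by Lemma~\ref{lem:sparse}\ref{s:credit}. So are the added vertices, whose supporters outside $S$ are still present. Vertices of clusters keep credit at least $k$ by Lemma~\ref{lem:budget} and~\ref{c:size}.
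\end{proof}

We now remove the clusters one at a time.

\begin{claim}\label{claim:cluster}
Suppose that every remaining vertex lies in an active cluster, and that each active cluster is stable and has undergone only resets. Let $D$ be an active cluster. Then we can legally remove the rest of $D$, operating in the other clusters only by resets, so that they are all stable at the end.
\end{claim}
\begin{proof}
We treat each batch $I$ of $D$ in turn. Fix $b_I\in I$. While some $b\in I\setminus\{b_I\}$ is low and has been saved fewer than $k$ times, save it by a top-up and stabilize. A top-up is available, since $b$ has at least $\gamma\Delta/2-22\eps\Delta$ high neighbours in $Q_D$. When this loop ends, apply~\ref{o:batch} to $b_I$ and to the other vertices of $I$ that have been saved fewer than $k$ times, all of which are high. Then stabilize again. By~\ref{b:gain}, we use at most $kJ$ top-ups in total.

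In these stabilizations, the pool of each active cluster consists of all high vertices of its clique. The pool of $D$ has size at least $\gamma\Delta/2-\eps\Delta$. By~\ref{c:clique} and~\ref{b:out}, any other pool has size at least
\begin{equation}\label{eq:pool}
(1-5\eta)\Delta-\eps\Delta-(1-\gamma/2)\Delta\ge3\eps\Delta.
\end{equation}

Once all batches have been treated, each remaining vertex of $B_D$ has been saved $k$ times. By~\ref{c:size}, at most $126\eps\Delta/\gamma\le\gamma\Delta/4$ vertices of $Q_D$ have more than $\gamma\sqrt\Delta/3$ non-neighbours in $B_D$. As $D$ is stable, we can choose a set $C$ of $k$ high vertices of $Q_D$ that avoids these. For each $u\in C$, \emph{protect} $k$ of its remaining neighbours outside $D$, or all of them if there are fewer than $k$.

Now declare $D$ inactive, and remove its remaining vertices by $\del$ in the order
\[
D\setminus(Q_D\cup B_D),\qquad Q_D\setminus C,\qquad C,\qquad B_D.
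\]
After each removal, stabilize the other clusters, with the unprotected high vertices of their cliques as pools. At most $k^2\le(1-\gamma)\Delta$ vertices are protected, and the removed vertex has at most $21\eps\Delta$ neighbours outside $D$. So~\eqref{eq:pool} still bounds the size of each pool.

It remains to check that each vertex is removed with nonnegative value. Vertices of the first group have at least $k$ remaining neighbours in $Q_D$, those of the second are adjacent to all of $C$, and those of the fourth have been saved $k$ times. So consider $u\in C$. Let $n$ be the number of batches, so that $|B_D|=j_D+n$. Let $x$ be the number of vertices of $Q_D$ removed while $D$ was active. When $C$ was chosen, the value of $u$ was at least
\begin{equation}\label{eq:level}
t_D=q-1-x-n.
\end{equation}
By~\ref{b:gain}, one of the following cases applies.

\textbf{Case 1.} $j_D=J$. The value of $u$ started at $q-1$, and $u$ is adjacent to the $x$ removed vertices of $Q_D$. So by~\eqref{eq:level}, the number of times $u$ has been saved is at least its number of removed neighbours in $B_D$, minus $n$. Its other neighbours in $B_D$ are removed after it. Hence $u$ is removed with credit at least
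\[
|N(u)\cap B_D|-n\ge J-\gamma\sqrt\Delta/3\ge k.
\]

\textbf{Case 2.} $|D|-j_D\le q$. If $u$ has $k$ protected neighbours, then it is removed with credit at least $k$. Otherwise all its remaining neighbours outside $D$ are protected. Then, between the choice of $C$ and the removal of $u$, its value falls by at most $|D\setminus B_D|-x-1$. By~\eqref{eq:level}, $u$ is removed with value at least
\[
q-n-|D\setminus B_D|=q-(|D|-j_D)\ge0.\qedhere
\]
\end{proof}

Applying Claim~\ref{claim:outside}, and then Claim~\ref{claim:cluster} to each cluster in turn, we remove every vertex of $G$ by legal operations. So $G$ is not a counterexample, and Theorem~\ref{thm:technical} is proved.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{AT} N.~Alon and M.~Tarsi. Colorings and orientations of graphs. \emph{Combinatorica}, 12:125--134, 1992.

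\bibitem{BL} A.~Bernshteyn and E.~Lee. Weak degeneracy of graphs. \emph{J. Graph Theory}, 103, 2023. arXiv:2111.05908.

\bibitem{BK} O.~V. Borodin and A.~V. Kostochka. On an upper bound of a graph's chromatic number, depending on the graph's degree and density. \emph{J. Combin. Theory Ser. B}, 23:247--250, 1977.

\bibitem{Brooks} R.~L. Brooks. On colouring the nodes of a network. \emph{Proc. Cambridge Philos. Soc.}, 37:194--197, 1941.

\bibitem{CKR} I.~Choi, H.~A. Kierstead, and L.~Rabern. The list version of the Borodin--Kostochka conjecture for graphs with large maximum degree. \emph{Discrete Math.}, 346, 2023.

\bibitem{DS} E.~Davies and E.~Smith-Roberge. Local weak degeneracy of planar graphs. arXiv:2504.21821, 2025.

\bibitem{DKM} Z.~Dvo\v{r}\'ak, R.~J. Kang, and D.~Mik\v{s}an\'ik. On Borodin--Kostochka conjecture for correspondence coloring. arXiv:2603.14427, 2026.

\bibitem{EHK} T.~Emden-Weinert, S.~Hougardy, and B.~Kreuter. Uniquely colourable graphs and the hardness of colouring graphs of large girth. \emph{Combin. Probab. Comput.}, 7:375--386, 1998.

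\bibitem{ERT} P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor. Choosability in graphs. \emph{Congr. Numer.}, 26:125--157, 1980.

\bibitem{FMR} B.~Farzad, M.~Molloy, and B.~Reed. $(\Delta-k)$-critical graphs. \emph{J. Combin. Theory Ser. B}, 93:173--185, 2005.

\bibitem{HJ} R.~H\"aggkvist and J.~Janssen. New bounds on the list-chromatic index of the complete graph and other simple graphs. \emph{Combin. Probab. Comput.}, 6:295--313, 1997.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{MR} M.~Molloy and B.~Reed. Colouring graphs when the number of colours is almost the maximum degree. \emph{J. Combin. Theory Ser. B}, 109:134--195, 2014.

\bibitem{NRW} J.~A. Noel, B.~A. Reed, and H.~Wu. A proof of a conjecture of Ohba. \emph{J. Graph Theory}, 79:86--102, 2015.

\bibitem{Reed98} B.~Reed. $\omega$, $\Delta$, and $\chi$. \emph{J. Graph Theory}, 27:177--212, 1998.

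\bibitem{Reed99} B.~Reed. A strengthening of Brooks' theorem. \emph{J. Combin. Theory Ser. B}, 76:136--149, 1999.

\bibitem{Schauz} U.~Schauz. Flexible color lists in Alon and Tarsi's theorem, and time scheduling with unreliable participants. \emph{Electron. J. Combin.}, 17:R13, 2010.

\bibitem{Sikora} W.~Sikora. An Alon--Tarsi analogue of Ohba's theorem. arXiv:2611.37757, 2026.

\bibitem{Vizing} V.~G. Vizing. Coloring the vertices of a graph in prescribed colors (in Russian). \emph{Diskret. Analiz}, 29:3--10, 1976.

\bibitem{ZZZ} H.~Zhou, J.~Zhu, and X.~Zhu. Arc-weighted acyclic orientations and variations of degeneracy of graphs. Preprint, 2023.

\end{thebibliography}

\end{document}
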